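# Dirac Particle with Memory: Non-Uniform Fields and General Memory Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tarasov's model of a Dirac particle with memory in proper time has been solved for a constant field and power-law memory of order $\alpha$. We solve it for every smooth field with bounded derivatives of all orders and for general fading memory, which includes all orders $0<\alpha<1$. The restriction on the order is sharp. For $\alpha>1$ and natural initial data, the Heisenberg equations have a tempered solution, even on a short interval, if and only if the field is constant. Closed formulas, with the spin force included, are obtained for a plane wave travelling along a magnetic field. We find the asymptotic behavior in constant fields and after the passage of a pulse. The decaying modes are shown to follow the memory function in all constant fields exactly when this function is subexponential.

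## 1. Introduction

The proper time method of Fock [1] and Schwinger [2] gives covariant Heisenberg equations for a Dirac particle. Exact solutions of the standard theory are known for a constant field, for a plane wave [2,3], and for a plane wave travelling along a magnetic field [4].

Tarasov [5] modelled the influence of an environment by inserting a memory function into these equations. For power-law memory the proper time derivative becomes a Caputo derivative of order $\alpha>0$. The equations of [5] are written for any field, but the solution and its asymptotics are given only for a constant field. In that case the eight operators $x^\mu,\pi^\mu$ obey a closed linear system. In a non-uniform field this system does not close, and it is not clear that a solution exists.

In this paper we obtain four results.

1. For every smooth field with bounded derivatives and every fading memory function, the solution exists, is unique, and has an exact representation (Statement 2).
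2. For $\alpha>1$, the constant fields are the only ones in which the model can be solved with natural initial data (Statement 3).
3. The solution is found in closed form for a plane wave combined with a longitudinal magnetic field (Statement 5).
4. The asymptotic behavior is found for general memory in constant fields and in pulses, with a necessary and sufficient condition for the relaxation law (Statements 4 and 6).

The first two results together settle the solvability of the fractional model for all orders and all fields of this class.

On the physical side, the closest later work known to us is [6], where general kernels are introduced into Lindblad equations and solvable models are constructed. We know of no earlier treatment of the model of [5] in a non-uniform field.

On the mathematical side, we use the established idea of subordination, which represents memory by a random change of time [7–10]. It was applied to matrix equations with general kernels in [11]. Our existence proof requires estimates for the Dirac Hamiltonian, which is in general neither self-adjoint nor semibounded. For $\alpha>1$, an unbounded group generator is known not to give a problem that is well posed for *all* initial data [8]. This does not decide the question for the particular operators $\pi^\mu$, as the constant field shows.

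The relaxation law was proved in [12] for negative eigenvalues and a class of kernels that vary regularly with index in $(-1,0]$. The growth law was proved in [13] for completely monotone kernels under an additional integral condition. We remove these restrictions, include the imaginary eigenvalues produced by a magnetic field, and prove a converse.

## 2. Dirac particle in non-uniform electromagnetic field

We use the conventions of [5]. The signature is $(+,-,-,-)$, the charge is $e\ne0$, $\pi_\mu=i\partial_\mu-eA_\mu$, and
$$
[x^\mu,\pi^\nu]=-ig^{\mu\nu},\qquad [\pi^\mu,\pi^\nu]=-ieF^{\mu\nu},\qquad
\mathcal H=\pi_\mu\pi^\mu-m^2-\tfrac e2\sigma_{\mu\nu}F^{\mu\nu}. \tag{1}
$$
The generator $\mathcal L=i[\mathcal H,\cdot\,]$ of the standard dynamics gives
$$
\mathcal Lx_\mu=-2\pi_\mu,\qquad
\mathcal L\pi_\mu=-2eF_{\mu\nu}\pi^\nu-ie\,\partial^\nu F_{\mu\nu}-\tfrac e2\,\partial_\mu F_{\nu\rho}\sigma^{\nu\rho}. \tag{2}
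$$

Throughout the paper, **$F$ is real and smooth on $\mathbb R^4$, and $F$ and each of its derivatives are bounded.** We take the gauge $A_\mu(x)=\int_0^1tx^\nu F_{\nu\mu}(tx)\,dt$, in which $A$ and its derivatives grow at most linearly. States belong to the Schwartz space $\mathcal S\subset L^2(\mathbb R^4,\mathbb C^4)$.

We first need a bound on the evolution without memory. Put $z_0=1$, let $z_1,\dots,z_8$ be the operators $x^\mu,\pi^\mu$, and define
$$
\|\psi\|_k^2=\sum_{i_1,\dots,i_k=0}^8\|z_{i_1}\cdots z_{i_k}\psi\|^2,\qquad N=\sum_{i=0}^8z_i^2 . \tag{3}
$$
These norms generate the topology of $\mathcal S$. The corresponding completions $\mathfrak H_k$ have intersection $\mathcal S$.

By a polynomial we mean a polynomial in the $z_i$ whose coefficients are matrix functions of $x$, bounded with all derivatives. The quadratic form of a polynomial of degree $2k$ is bounded by $C\|\psi\|_k^2$. By (1), exchanging two factors $z_i$ produces a term whose degree is lower by two. Hence
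$$
\big|\langle\psi,N^k\psi\rangle-\|\psi\|_k^2\big|\le C\|\psi\|_{k-1}^2 .
$$
Since $N\ge1$, induction shows that $\langle\psi,N^k\psi\rangle^{1/2}$ and $\|\psi\|_k$ are equivalent norms.

We use two known theorems.

* All powers of a symmetric first-order system on $\mathbb R^4$ with smooth coefficients and constant principal part are essentially self-adjoint on $C_c^\infty$ (Chernoff [14]).
* Let $K\ge1$ be self-adjoint, and let $H_0$ be symmetric on a core of $K$. Suppose that on this core $\|H_0\psi\|\le C\|K\psi\|$ and, as forms, $\pm i[H_0,K]\le cK$. Then $H_0$ is essentially self-adjoint, $e^{-iuH_0}$ preserves the domain of $K^{1/2}$, and $\|K^{1/2}e^{-iuH_0}\psi\|\le e^{c|u|/2}\|K^{1/2}\psi\|$ (Faris and Lavine [15]).

Let $D$ be the column $(z_0,\dots,z_8)$, so that $N=D^\dagger D$. The first theorem, applied to $\begin{pmatrix}0&D^\dagger\\D&0\end{pmatrix}$, shows that $\mathcal S$ is a core for $N^k$.

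Now take $H_0=\pi_\mu\pi^\mu$ and $K=N^k$, $k\ge1$. We have $\|H_0\psi\|\le C\|\psi\|_2\le C'\|K\psi\|$. Each $[H_0,z_i]$ has degree at most one, so $[H_0,K]$ has degree at most $2k$. The second theorem shows that $e^{-iuH_0}$ is an exponentially bounded group on $\mathfrak H_k$. It is weakly continuous there, and hence strongly continuous. The operators $\mathcal H-H_0$ and $\mathcal H^\dagger-H_0$ are bounded on $\mathfrak H_k$, so the Dyson series gives the following result.

**Statement 1.** *The group $U(u)=e^{-iu\mathcal H}$ and its adjoint preserve $\mathcal S$, have smooth orbits in $\mathcal S$, and satisfy*
$$
\|U(u)\psi\|_k+\|U(u)^\dagger\psi\|_k\le C_ke^{c_k|u|}\|\psi\|_k ,\qquad u\in\mathbb R. \tag{4}
$$

An *observable* will be any operator $\mathcal A$ with a tempered kernel. Equivalently, it is a form on $\mathcal S$ such that, for some $C$ and $k$,
$$
|\langle\chi,\mathcal A\psi\rangle|\le C\|\chi\|_k\|\psi\|_k . \tag{5}
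$$
By Statement 1, this class is preserved by $\mathcal L$ and by the standard evolution $e^{u\mathcal L}\mathcal A=U(-u)\mathcal AU(u)$.

## 3. Dirac particle with memory in non-uniform field

### 3.1. Heisenberg equations with memory

The equation proposed in [5] for $\mathcal A=x_\mu,\pi_\mu$ is
$$
\int_0^\tau M(\tau-t)\,\mathcal A^{(n)}(t)\,dt=i[\mathcal H,\mathcal A(\tau)]. \tag{6}
$$
We take this commutator form as the definition of the model. The force in (2) then evolves as a single operator. One cannot instead substitute $x(\tau)$ into $F$ without an additional ordering rule, because memory makes the coordinates non-commuting; see (22).

We call $M\ge0$ a *fading memory function* if it is non-increasing, locally absolutely continuous on $(0,\infty)$, integrable at zero, and satisfies $M(0+)=\infty$ and $M(\infty)=0$. An example is $\tau^{-\alpha}/\Gamma(1-\alpha)$ with $0<\alpha<1$. For $n=1$ we use (6) in the integrated form
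$$
\int_0^\tau M(\tau-t)\big(\mathcal A(t)-\mathcal A\big)\,dt=\int_0^\tau\mathcal L\mathcal A(t)\,dt,\qquad\mathcal A(0)=\mathcal A. \tag{7}
$$
The singularity at zero is necessary. For bounded $M$ the left side is $o(\tau)$, which forces $\mathcal L\mathcal A=0$.

For power-law memory with $\alpha>1$ and $n-1<\alpha\le n$, initial derivatives are needed. We allow $\mathcal A^{(j)}(0)=q_j(\mathcal L)\mathcal A$, where $q_0=1$ and $q_1,\dots,q_{n-1}$ are any polynomials of one variable. The choice $q_j=0$ for $j\ge1$ is the one imposed by the integral equations in Section 3 of [5]. The choice $q_j(\lambda)=\lambda^j$ matches the standard motion. With the Riemann–Liouville integral $I^\alpha$, equation (6) becomes
$$
\mathcal A(\tau)=\sum_{j=0}^{n-1}\frac{\tau^j}{j!}\,q_j(\mathcal L)\mathcal A+\big(I^\alpha\mathcal L\mathcal A\big)(\tau). \tag{8}
$$

A *solution on $[0,T]$* is a family of observables whose matrix elements are continuous in $\tau$, obey the equation, and satisfy (5) uniformly in $\tau$. The index $k$ may be arbitrarily large.

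For a solution and $\chi,\psi\in\mathcal S$, Statement 1 gives
$$
h(\tau,u):=\langle\chi,(e^{u\mathcal L}\mathcal A(\tau))\psi\rangle,\qquad |h(\tau,u)|\le Ce^{c|u|}\|\chi\|_k\|\psi\|_k . \tag{9}
$$
The function $h$ and its $u$-derivatives are jointly continuous, and each derivative has a bound of the same type. Moreover, $h$ obeys the scalar version of (7) or (8), with $\mathcal L$ replaced by $\partial_u$.

### 3.2. Solution for fading memory

A hat denotes the Laplace transform. Put
$$
\Psi(s)=s\hat M(s)=\int_0^\infty(1-e^{-st})\,|M'(t)|\,dt . \tag{10}
$$
On $[0,\infty)$ this function increases from $0$ to $\infty$. There is a strictly increasing Lévy process $S_u$ with $\mathbb E\,e^{-sS_u}=e^{-u\Psi(s)}$, and $S_u$ has a density for $u>0$ ([16], Theorems 21.3 and 27.7). Its inverse $\theta_\tau=\inf\{u:S_u>\tau\}$ is continuous, and $\theta_0=0$.

Markov's inequality gives, for every $s>0$,
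$$
\mathbb P(\theta_\tau\ge u)=\mathbb P(S_u\le\tau)\le e^{s\tau-u\Psi(s)} . \tag{11}
$$
Thus all exponential moments of $\theta_\tau$ are finite. The Laplace transform in $\tau$ of the probability in (11) is $e^{-u\Psi(s)}/s$. For continuous, exponentially bounded $f$ and large $s$, it follows that
$$
\int_0^\infty e^{-s\tau}\,\mathbb Ef(\theta_\tau)\,d\tau=\frac{\Psi(s)}s\,\hat f(\Psi(s)). \tag{12}
$$

To construct a solution, take $f(u)=\langle\chi,(e^{u\mathcal L}\mathcal A)\psi\rangle$, and set $y(\tau)=\mathbb Ef(\theta_\tau)$ and $y_1(\tau)=\mathbb Ef'(\theta_\tau)$. By (4) and (11), these functions are continuous and satisfy bounds of the form (5) on finite intervals. Equation (12) gives
$$
\hat y_1(s)/s=\hat M(s)\big(\hat y(s)-f(0)/s\big).
$$
This is the Laplace transform of (7) for $\mathcal A(\tau)=\mathbb E\,e^{\theta_\tau\mathcal L}\mathcal A$.

To prove uniqueness, form the function (9) for the difference of two solutions. Put $v(\tau,u)=\int_0^\tau h(t,u)\,dt$ for $\tau\ge0$, and $v=0$ for $\tau<0$. Since $h(0,u)=0$, the function $v$ is continuously differentiable. Equation (7) and Fubini's theorem give
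$$
\partial_uv(\tau,u)+\int_0^\infty\big(v(\tau-t,u)-v(\tau,u)\big)|M'(t)|\,dt=0 .
$$
The integral is the generator of the process $\tau-S_u$ applied to $v$. Hence $\mathbb E\,v(\tau-S_u,u)$ does not depend on $u$, and
$$
|v(\tau,0)|\le C'e^{cu}\,\mathbb P(S_u\le\tau).
$$
Choose $s$ in (11) with $\Psi(s)>c$ and let $u\to\infty$. Then $v(\tau,0)=0$, so the two solutions coincide. We have proved the following.

**Statement 2.** *For every field of Section 2, every fading memory function and every observable, equation (7) has exactly one solution on each interval $[0,T]$. It is*
$$
\mathcal A(\tau)=\mathbb E\big[U(-\theta_\tau)\,\mathcal A\,U(\theta_\tau)\big]. \tag{13}
$$

By (4) and (11), the operators $x^\mu(\tau)$ and $\pi^\mu(\tau)$ map $\mathcal S$ into itself. The standard case $\alpha=1$ corresponds to $\theta_\tau=\tau$.

### 3.3. Absence of solutions for orders $\alpha>1$

Suppose that (8) has a solution on $[0,T]$ for each $\mathcal A=\pi_\mu$. We show that the operators $Q(\mathcal L)\pi_\mu$ then satisfy (5) with one fixed $k$ for polynomials $Q$ of arbitrarily high degree. Testing this bound on fast particles will force the field to be constant.

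Let $h$ be given by (9), and let $h_0(u)=h(0,u)$. Increase $c$, independently of $\chi$ and $\psi$, so that $\partial_uh$ and the derivatives of $h_0$ up to order $\max_j\deg q_j$ are also $O(e^{c|u|})$. We work in the strip $|\operatorname{Re}\lambda|\le c+1$.

Consider the entire function
$$
Z(\lambda)=\sum_{j=0}^{n-1}q_j(\lambda)\,T^jE_{\alpha,j+1}[\lambda T^\alpha].
$$
For $\alpha>1$, the expansions of the Mittag-Leffler function in [17], Section 1.8, give
$$
T^jE_{\alpha,j+1}[\lambda T^\alpha]=\alpha^{-1}\lambda^{-j/\alpha}\exp(T\lambda^{1/\alpha})\,(1+o(1)) \tag{14}
$$
as $|\lambda|\to\infty$ in the strip. The exponents $\deg q_j-j/\alpha$ of the non-zero terms of $Z$ are distinct, because $0\le j/\alpha<1$. So one term dominates. Since $\cos(\pi/2\alpha)>0$, there is $\delta>0$ such that
$$
|Z(\lambda)|\ge\exp\big(\delta|\lambda|^{1/\alpha}\big) \tag{15}
$$
for large $|\lambda|$ in the strip. In particular, $Z$ has finitely many zeros there.

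Let $W$ be holomorphic near the strip and have Gaussian decay in it. Define
$$
w(u)=\frac1{2\pi}\int_{\mathbb R}W(i\omega)e^{-i\omega u}d\omega,\qquad
\|W\|_*=\max_\pm\int_{\mathbb R}|W(\pm(c+1)+i\omega)|\,d\omega,
$$
and put $y_W(\tau)=\int w(u)h(\tau,u)\,du$. Shifting the contour gives $|w(u)|\le\|W\|_*e^{-(c+1)|u|}$. Therefore
$$
|y_W(\tau)|\le2C\|W\|_*\|\chi\|_k\|\psi\|_k . \tag{16}
$$
The function $\lambda W$ corresponds to $-w'$. Integration by parts in the scalar version of (8) thus gives
$$
y_W(\tau)=\sum_j\frac{\tau^j}{j!}\,y_{q_jW}(0)+\big(I^\alpha y_{\lambda W}\big)(\tau).
$$
We iterate this identity. Gaussian decay implies $\|\lambda^pW\|_*\le C_W^{p+1}\sqrt{p!}$, while $I^{p\alpha}$ has norm $T^{p\alpha}/\Gamma(p\alpha+1)$ on $C[0,T]$. The remainder tends to zero, and the resulting series converges in $\|\cdot\|_*$. Summing it, we obtain
$$
y_W(T)=y_{ZW}(0). \tag{17}
$$

Let $Q$ be a monic polynomial of degree $d\ge2k+2$ that vanishes at the zeros of $Z$ in the strip, counted with multiplicity. Take $W=Q(\lambda)e^{\varepsilon\lambda^2}/Z(\lambda)$. By (15), $\|W\|_*$ is bounded uniformly in $0<\varepsilon<1$. The right side of (17) equals
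$$
\int(4\pi\varepsilon)^{-1/2}e^{-u^2/4\varepsilon}\,Q(\partial_u)h_0(u)\,du .
$$
Letting $\varepsilon\to0$ and using (16), we find
$$
|\langle\chi,(Q(\mathcal L)\pi_\mu)\psi\rangle|\le C_Q\|\chi\|_k\|\psi\|_k . \tag{18}
$$

We now compute the leading part of this operator. For a matrix function $\beta(x)$, we have $\mathcal L\beta=-2(\partial_\rho\beta)\pi^\rho$ up to terms of degree zero. By (2), $\mathcal L\pi_\nu$ has degree at most one. The Leibniz rule and induction give
$$
Q(\mathcal L)\pi_\mu=(-2)^de\,(\partial_{\rho_1}\cdots\partial_{\rho_{d-1}}F_{\mu\nu})\,\pi^{\rho_1}\cdots\pi^{\rho_{d-1}}\pi^\nu+\dots, \tag{19}
$$
where the omitted terms have lower degree in $\pi$.

Multiply both $\chi$ and $\psi$ by $e^{-iPv\cdot x}$, with $v\in\mathbb R^4$ and $P\to\infty$. This replaces $\pi$ by $\pi+Pv$. The right side of (18) is $O(P^{2k})$. The matrix element on the left is a polynomial in $P$, so its coefficient of $P^d$ must vanish. Since $\chi$ and $\psi$ are arbitrary,
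$$
(v\cdot\partial)^{d-1}F_{\mu\nu}(x)\,v^\nu=0\qquad\text{for all }x,v.
$$

It follows that $t\mapsto F_{\mu\nu}(x+tv)v^\nu$ is a polynomial. It is bounded, and hence constant. Thus $\partial_\rho F_{\mu\nu}v^\rho v^\nu=0$ for all $v$. The tensor $\partial_\rho F_{\mu\nu}$ is then antisymmetric in $\rho,\nu$ as well as in $\mu,\nu$, so it is totally antisymmetric. The Bianchi identity reduces to $3\,\partial_\rho F_{\mu\nu}=0$.

Conversely, let $F$ be constant and put $\Lambda=\{-2eF^\mu{}_\nu\}$. Then (8) has the solution $\pi(\tau)=\sum_j\tau^jE_{\alpha,j+1}[\Lambda\tau^\alpha]\,q_j(\Lambda)\pi$ found in [5]. This completes the proof of the next statement.

**Statement 3.** *Let $\alpha>1$ and $T>0$, and let the polynomials $q_1,\dots,q_{n-1}$ be arbitrary. Equation (8) has solutions on $[0,T]$ for the four operators $\pi_\mu$ if and only if $F_{\mu\nu}$ is constant on $\mathbb R^4$.*

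For $\alpha>1$, an arbitrarily weak inhomogeneity therefore destroys the solution. From now on we consider fading memory.

## 4. Dynamics with general memory in constant field

### 4.1. Solution for $\pi^\mu(\tau)$ and $x^\mu(\tau)$

Define the relaxation function, which is entire in $\lambda$, and the moments:
$$
\Phi_\tau(\lambda)=\mathbb E\,e^{\lambda\theta_\tau},\qquad m_j(\tau)=\mathbb E\,\theta_\tau^j . \tag{20}
$$
By (12), their Laplace transforms are $\Psi/(s(\Psi-\lambda))$ and $j!/(s\Psi^j)$. For power-law memory, $\Phi_\tau(\lambda)=E_\alpha[\lambda\tau^\alpha]$. We write $\Phi_\tau[\lambda_0,\dots,\lambda_j]$ for divided differences in $\lambda$. For instance, $\Phi_\tau[0,\lambda]=(\Phi_\tau(\lambda)-1)/\lambda$.

In a constant field $e^{u\mathcal L}\pi=e^{u\Lambda}\pi$. In agreement with the matrix theory of [11], formula (13) gives
$$
\pi(\tau)=\Phi_\tau(\Lambda)\pi,\qquad x(\tau)=x-2\Phi_\tau[0,\Lambda]\pi . \tag{21}
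$$
For a magnetic field $B$ along the third axis, (1) and (21) imply
$$
[x^1(\tau),x^2(\tau)]=-\frac i{eB}\Big(1-|\Phi_\tau(2ieB)|^2\Big). \tag{22}
$$

If both field invariants vanish, then $\Lambda^3=0$ and
$$
\Phi_\tau(\Lambda)=1+m_1\Lambda+\tfrac12m_2\Lambda^2,\qquad
\Phi_\tau[0,\Lambda]=m_1+\tfrac12m_2\Lambda+\tfrac16m_3\Lambda^2 .
$$
Each $m_j(\tau)$ lies between two positive multiples of $\Psi(1/\tau)^{-j}$. The upper bound follows from (11) with $s=1/\tau$. The lower bound follows from $(1-e^{-1})\,\mathbb P(S_u>\tau)\le\mathbb E(1-e^{-S_u/\tau})\le u\Psi(1/\tau)$.

Otherwise there is a frame with parallel fields $E$ and $B$. The matrix $\Lambda$ is then diagonalizable, with eigenvalues $\pm b$ and $\pm ia$, where $b=2|eE|$ and $a=2|eB|$. Let $\Pi$ and $X$ be the components of $\pi$ and $x$ that belong to an eigenvalue $\lambda$. Then $\Pi(\tau)=\Phi_\tau(\lambda)\Pi$. If $\lambda=0$, then $X(\tau)=X-2m_1(\tau)\Pi$. If $\lambda\ne0$, then $X(\tau)+2\Pi(\tau)/\lambda$ is conserved. It remains to study $\Phi_\tau(\lambda)$.

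### 4.2. Asymptotic behavior of $\pi^\mu(\tau)$ and $x^\mu(\tau)$

Consider the probability measure $G(dt)=\int_0^\infty e^{-u}\,\mathbb P(S_u\in dt)\,du$, with tail $\bar G(\tau)=G(\tau,\infty)$. It has a density, and $\hat G=1/(1+\Psi)$. Write $\varphi(\tau)=\Phi_\tau(\lambda)$, and let $*$ denote convolution on $[0,\infty)$. Comparing Laplace transforms gives the renewal equation
$$
\varphi=\bar G+(1+\lambda)\,G*\varphi . \tag{23}
$$

*Growing mode.* Let $\lambda=b>0$, and define $r>0$ by $\Psi(r)=b$. Then $(1+b)e^{-rt}G(dt)$ is a probability measure with mean $\Psi'(r)/(1+b)$. The function $e^{-r\tau}\bar G(\tau)$ decreases and has integral $b/(r(1+b))$. The key renewal theorem ([18], Section XI.1) says that $e^{-r\tau}\varphi(\tau)$ tends to this integral divided by the mean. Hence
$$
\Phi_\tau(b)\sim\frac b{r\Psi'(r)}\,e^{r\tau}. \tag{24}
$$

*Decaying modes.* Let $\operatorname{Re}\lambda\le0$ and $\lambda\ne0$. By (10), $\operatorname{Re}\Psi(s)>0$ for $\operatorname{Re}s\ge0$, $s\ne0$. Therefore
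$$
1-(1+\lambda)\hat G=\frac{\Psi-\lambda}{1+\Psi}
$$
has no zeros in the closed right half-plane. For an integrable kernel, this is the Paley–Wiener condition ([19], Chapter 2) under which $\delta_0-(1+\lambda)G$ has a convolution inverse $R$ of finite total variation. We obtain $\varphi=R*\bar G\to0$, and $\hat R(0)=-1/\lambda$.

*Rate of decay.* A distribution on $[0,\infty)$ with unbounded support is *subexponential* if the tail of its convolution square is asymptotic to twice its own tail [20]. We call $M$ subexponential if the distribution with tail $\min(1,M)$ has this property. Examples include the tails $1/\log\tau$, $\tau^{-\beta}$ for any $\beta>0$, and $\exp(-\tau^\beta)$ for $0<\beta<1$.

By the theorem of Embrechts, Goldie and Veraverbeke [21], three properties are equivalent for each $u>0$: $M$ is subexponential; the law of $S_u$ is subexponential; and $\mathbb P(S_u>\tau)\sim uM(\tau)$. Assume that they hold. Together with Kesten's bound on convolution powers [20], applied to the law of $S_1$, they give
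$$
\frac{\mathbb P(S_u>\tau)}{M(\tau)}\to u,\qquad \frac{\mathbb P(S_u>\tau)}{M(\tau)}\le Ce^{u/2}. \tag{25}
$$
Dominated convergence yields $\bar G\sim M$, so $G$ is also subexponential.

For imaginary $\lambda$ we have $|1+\lambda|>1$, so (23) cannot be estimated by direct iteration. We use a truncation, in the spirit of the Banach algebra results of [22].

Subexponential tails satisfy $\bar G(\tau-t)/\bar G(\tau)\to1$, and this ratio is at most $C_\delta e^{\delta t}$ for every $\delta>0$ [20]. Thus, if a complex measure $J$ has an exponential moment and $f$ is bounded,
$$
f/\bar G\to l\quad\Longrightarrow\quad (J*f)/\bar G\to l\,\hat J(0). \tag{26}
$$
Split $G=G_T+G^T$, where $G_T$ is the restriction to $[0,T]$. Subexponentiality means that $G*\bar G\sim\bar G$. Subtracting (26) with $J=G_T$, we find $(G^T*\bar G)/\bar G\to\bar G(T)$.

For large $T$ the inverse $R_T$ of $\delta_0-(1+\lambda)G_T$ exists, and $R_T\to R$ in total variation. The entire function $1-(1+\lambda)\hat G_T$ has no zeros for $\operatorname{Re}s\ge0$, and it tends to $1$ at infinity in $\operatorname{Re}s\ge-1$. It therefore has no zeros in some half-plane $\operatorname{Re}s\ge-\delta$. The Paley–Wiener theorem, applied to $e^{\delta t}G_T(dt)$, shows that $|R_T|$ has an exponential moment.

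Put $K_T=|1+\lambda|\,|R_T|*G^T$. Equations (23) and (26) give
$$
|\varphi-R_T*\bar G|\le K_T*|\varphi|,\qquad
\frac{K_T*\bar G}{\bar G}\to\varepsilon_T:=|1+\lambda|\,\|R_T\|\,\bar G(T), \tag{27}
$$
and $\varepsilon_T\to0$ as $T\to\infty$.

Fix $T$ with $\varepsilon_T<1/2$. By (26) and (27), the finite quantity $V(\tau)=\sup_{t\le\tau}|\varphi(t)|/\bar G(t)$ obeys $V(\tau)\le C+V(\tau)/2$. Hence $V(\infty)<\infty$. For every large $T$, relation (27) now implies
$$
\limsup_{\tau\to\infty}\big|\varphi(\tau)/\bar G(\tau)-\hat R_T(0)\big|\le V(\infty)\,\varepsilon_T .
$$
Letting $T\to\infty$, we obtain
$$
\Phi_\tau(\lambda)\sim-M(\tau)/\lambda . \tag{28}
$$

*Converse.* Suppose that (28) holds for one value $\lambda=-b<0$. Then $M>0$ everywhere. With $p_\tau(u)=\mathbb P(S_u>\tau)/M(\tau)$, the assumption reads
$$
\int_0^\infty be^{-bu}p_\tau(u)\,du\to\frac1b=\int_0^\infty be^{-bu}u\,du .
$$
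A jump larger than $\tau$ occurs by time $u$ with probability $1-e^{-uM(\tau)}$. Hence $\liminf p_\tau(u)\ge u$.

Suppose that $p_\tau(1)\ge1+\varepsilon$ along a sequence $\tau\to\infty$. Since $p_\tau$ increases with $u$, its lower limit along this sequence is at least $\max(u,1+\varepsilon)$ for $u\ge1$. This contradicts Fatou's lemma. Therefore $p_\tau(1)\to1$, and $M$ is subexponential by [21]. We collect these results.

**Statement 4.** *Let $M$ be a fading memory function. In a constant field, the modes $\Pi(\tau)=\Phi_\tau(\lambda)\Pi$ with $\lambda\ne0$ behave as follows as $\tau\to\infty$.*

*(a) The mode $\lambda=b$ grows according to (24), where $\Psi(r)=b$.*

*(b) For $\lambda=-b$ and $\lambda=\pm ia$, we have $\Pi(\tau)\to0$ and $X(\tau)\to X+2\Pi/\lambda$.*

*(c) If $M$ is subexponential, all modes in (b) obey (28). Conversely, if (28) holds for one negative eigenvalue, then $M$ is subexponential.*

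For $\Psi(s)=s^\alpha$ with $0<\alpha<1$, formulas (24) and (28) reproduce the leading terms used in [5].

Two points of [5] need correction. Its coordinate solution contains an extra factor $e$, as comparison with (21) shows. Also, its algebraic asymptotics for $\lambda=\pm ia$ do not hold for $1<\alpha<2$. By the expansion used in (14), these modes grow like $\exp\big(a^{1/\alpha}\cos(\pi/2\alpha)\,\tau\big)$. This growth is the mechanism behind Statement 3.

## 5. Dynamics with memory in wave fields

### 5.1. Equations for plane wave and magnetic field

Let $\ell^\mu=(1,0,0,1)$, $\xi=x^0-x^3$ and $\kappa=\pi^0-\pi^3$. In this section we assume that $\ell^\mu F_{\mu\nu}=0$. The Bianchi identity then gives $\ell^\rho\partial_\rho F=0$, and in our gauge $\kappa=i\ell^\mu\partial_\mu$. This operator commutes with $\xi$, $F$, $\pi^\mu$ and $\mathcal H$. For any function $\eta$ bounded with all derivatives, we have $\mathcal L\eta(\xi)=-2\kappa\eta'(\xi)$, and
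$$
e^{u\mathcal L}\eta(\xi)=\eta(\xi-2\kappa u). \tag{29}
$$

Consider first the field
$$
F^{\mu\nu}=F_B^{\mu\nu}+\ell^\mu f^\nu(\xi)-\ell^\nu f^\mu(\xi),\qquad f^\mu=(0,f^1,f^2,0), \tag{30}
$$
where $F_B$ is a constant magnetic field $B$ along the third axis. We assume that
$$
f:=f^1+if^2=\int e^{ik\xi}\varrho(dk),
$$
where the complex measure $\varrho$ has all absolute moments finite. This covers all smooth periodic waves and all Schwartz pulses, with any polarization and amplitude. Put
$$
\omega=2eB,\qquad\pi_\perp=\pi^1+i\pi^2,\qquad\pi^+=\pi^0+\pi^3,\qquad\Sigma=i(\ell\cdot\gamma)(\gamma^1+i\gamma^2).
$$

The identity $[\sigma^{\mu\nu},\gamma^\rho]=2i(\gamma^\mu g^{\nu\rho}-\gamma^\nu g^{\mu\rho})$ gives $\mathcal L\gamma^\mu=-2eF^\mu{}_\nu\gamma^\nu$. Using (2), $\partial_\nu F^{\mu\nu}=0$ and $(\ell\cdot\gamma)^2=0$, we obtain
$$
\mathcal L\Sigma=i\omega\Sigma,\qquad
\mathcal L\pi_\perp=i\omega\pi_\perp+2e\kappa f,\qquad
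\mathcal L\pi^+=e\big(2\bar f\pi_\perp+\bar f'\Sigma\big)+\text{c.c.} \tag{31}
$$
Here "c.c." conjugates the scalar coefficients and leaves $x^\mu$, $\pi^\mu$ and $\sigma^{\mu\nu}$ unchanged. Note that $\Sigma=\ell_\mu(\sigma^{\mu1}+i\sigma^{\mu2})$.

### 5.2. Solution for $\pi^\mu(\tau)$ and $x^\mu(\tau)$

Let $\lambda_k=-2ik\kappa$ and $V_k=e^{-ik\xi}(2\pi_\perp-ik\Sigma)$. Then $\mathcal Le^{ik\xi}=\lambda_ke^{ik\xi}$, and (31) gives
$$
\mathcal L\pi^+=e\int V_k\,\bar\varrho(dk)+\text{c.c.},\qquad
\mathcal LV_k=(i\omega-\lambda_k)V_k+4e\kappa\int e^{i(k'-k)\xi}\varrho(dk').
$$

This system is triangular, and $\kappa$ commutes with every operator in it. Without memory, variation of constants solves it in terms of convolutions $e^{\mu_0u}*\dots*e^{\mu_ju}$. Such a convolution is the divided difference of $\lambda\mapsto e^{\lambda u}$ at the nodes $\mu_0,\dots,\mu_j$. The average (13) turns it into $\Phi_\tau[\mu_0,\dots,\mu_j]$.

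For imaginary nodes this function is bounded by $m_j(\tau)/j!$. The integrals below therefore converge in norm on every $\psi\in\mathcal S$. The coordinates require one more integration in $u$, which adds a node at zero. This proves the following formulas.

**Statement 5.** *In the field (30), for every fading memory function, $\kappa(\tau)=\kappa$ and*
$$
\pi_\perp(\tau)=\Phi_\tau[i\omega]\,\pi_\perp+2e\kappa\int\Phi_\tau[i\omega,\lambda_k]\,e^{ik\xi}\varrho(dk), \tag{32}
$$
$$
\begin{aligned}
\pi^+(\tau)=\Phi_\tau[0]\,\pi^++\Big\{&e\int\Phi_\tau[0,i\omega-\lambda_k]\,V_k\,\bar\varrho(dk)\\
&+4e^2\kappa\iint\Phi_\tau[0,i\omega-\lambda_k,\lambda_{k'}-\lambda_k]\,e^{i(k'-k)\xi}\,\bar\varrho(dk)\varrho(dk')+\text{c.c.}\Big\},
\end{aligned} \tag{33}
$$
*where $\Phi_\tau[0]=1$. Further, $\xi(\tau)=\xi-2m_1(\tau)\kappa$. The increments of $x^1+ix^2$ and $x^0+x^3$ are obtained from (32) and (33), respectively, by adding a node $0$ to each divided difference and multiplying by $-2$.*

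As an example, take the circularly polarized wave $f=f_0e^{ik\xi}$ and a fixed value of $\kappa$. Put $\Delta=\omega+2k\kappa$. The part of (33) that is quadratic in the wave is
$$
8e^2\kappa|f_0|^2\,\frac{1-\operatorname{Re}\Phi_\tau(i\Delta)}{\Delta^2}.
$$
For $\Delta\ne0$ it converges to $8e^2\kappa|f_0|^2/\Delta^2$. For $\Delta=0$ it equals $4e^2\kappa|f_0|^2m_2(\tau)$, which is unbounded when $\kappa f_0\neq0$. Cyclotron autoresonance thus survives every fading memory, and its position is not shifted.

### 5.3. Asymptotic behavior after a pulse

Now let $F$ be any field with $\ell^\mu F_{\mu\nu}=0$ that equals one constant field $F_c$ for $|\xi|>\xi_0$. Inside the pulse it may also depend on $x^1$ and $x^2$. Let $\Lambda=-2eF_c$. Take $\psi\in\mathcal S$ whose joint spectral support for $(\xi,\kappa)$ is a compact subset of $\{\kappa\ne0\}$. Such states are dense in $L^2$.

By (2), $Y=\mathcal L\pi-\Lambda\pi$ is a differential operator whose coefficients vanish for $|\xi|>\xi_0$. Thus $Y=Y\eta(\xi)$ for any $\eta\in C_c^\infty$ equal to one near $[-\xi_0,\xi_0]$. By (29), $(e^{u\mathcal L}Y)\psi=0$ for all $u$ larger than some $u_0$. Define
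$$
\pi_{\rm out}\psi=\pi\psi+\int_0^\infty e^{-u\Lambda}(e^{u\mathcal L}Y)\psi\,du,\qquad
\zeta(u)=(e^{u\mathcal L}\pi)\psi-e^{u\Lambda}\pi_{\rm out}\psi,
$$
and $x_{\rm out}\psi=x\psi-2\int_0^\infty\zeta(u)\,du$. These are scattering data of the particle without memory.

Variation of constants shows that the smooth function $\zeta$ vanishes for $u\ge u_0$. Integration of the first equation in (2) gives
$$
(e^{u\mathcal L}x)\psi=x_{\rm out}\psi-2\,\frac{e^{u\Lambda}-1}\Lambda\,\pi_{\rm out}\psi+2\int_u^\infty\zeta(t)\,dt .
$$
Since $\zeta(\theta)=-\int_\theta^\infty\zeta'(u)\,du$, we have
$$
\mathbb E\,\zeta(\theta_\tau)=-\int_0^{u_0}\zeta'(u)\,\mathbb P(S_u>\tau)\,du .
$$
This tends to zero for every fading memory. For subexponential $M$, relations (25) and integration by parts show that it equals $M(\tau)\int_0^\infty\zeta(u)\,du+o(M(\tau))$. The same argument applies to $\int_u^\infty\zeta(t)\,dt$. Substitution into (13) gives the last result.

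**Statement 6.** *For the fields and states of this subsection and subexponential $M$, the following expansions hold in the $L^2$ norm as $\tau\to\infty$:*
$$
\pi(\tau)\psi=\Phi_\tau(\Lambda)\pi_{\rm out}\psi+\tfrac12M(\tau)\,(x-x_{\rm out})\psi+o(M(\tau)), \tag{34}
$$
$$
x(\tau)\psi=x_{\rm out}\psi-2\Phi_\tau[0,\Lambda]\pi_{\rm out}\psi+2M(\tau)\int_0^\infty u\,\zeta(u)\,du+o(M(\tau)). \tag{35}
$$
*For any other fading memory function they hold with the last two terms replaced by $o(1)$.*

The outgoing data do not depend on the memory function. By (34), the displacement caused by the pulse leaves a trace in the momentum that fades like $M(\tau)$.

## 6. Conclusion

We have determined when the Heisenberg equations of a Dirac particle with power-law memory can be solved in smooth fields with bounded derivatives. For $\alpha\le1$ they can be solved in every such field, and the same holds for general fading memory. For $\alpha>1$, with the initial data of Section 3.1, they can be solved only in constant fields. We have given the solution in closed form for a plane wave with a longitudinal magnetic field. We have also found the late-time behavior in constant fields and after a pulse, and shown that subexponentiality is the exact condition for the relaxation law (28) to hold in all constant fields.

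Three extensions are left open.

Statement 3 concerns observables defined on all Schwartz states. It does not exclude solutions on smaller sets of states, or with initial derivatives that are not of the form $q_j(\mathcal L)\pi_\mu$.

The converse in Statement 4 uses a negative eigenvalue. We have not proved that the law (28) for a purely magnetic mode alone implies subexponentiality.

Singular backgrounds, such as the Coulomb field, would require a replacement for the estimate (4).
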